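\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assm}[thm]{Assumption}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\sG}{\mathsf G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\hp}{\hat\partial}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal strong approximation of the eigenvector empirical\\ spectral distribution of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

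\begin{document}
\maketitle

\begin{abstract}
We prove a Koml\'os--Major--Tusn\'ady theorem for sample eigenvectors. Let $Q=\Sigma^{1/2}XX^*\Sigma^{1/2}$, where $X$ is an $M\times N$ matrix with independent entries and $\Sigma$ is a regular, not necessarily diagonal, population covariance. For any deterministic test vector, the \emph{eigenvector empirical spectral distribution} (VESD) of $Q$ can be coupled with an explicit Gaussian process so that the remainder is at most $N^{-1+\epsilon}$ on the whole real line, with probability at least $1-N^{-D}$. The exponent is optimal, and the entries may be discrete. For $d$ test vectors jointly the remainder is $dN^{-1+\epsilon}$. Previously, the accuracy $N^{-1+\epsilon}$ was known for the expected VESD, and Gaussian fluctuations for general $\Sigma$ were known for finitely many smooth statistics. The proof gives a second-order anisotropic local law: after a Gaussian analytic field is subtracted, generalized resolvent entries are as accurate as the normalized trace.
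\end{abstract}

\section{Introduction and main results}

The eigenvectors of a sample covariance matrix are the output of principal component analysis. When the dimension $M$ is comparable to the sample size $N$, they do not converge to the population eigenvectors, and one asks instead for their joint distribution. We study this question for $Q=\Sigma^{1/2}XX^*\Sigma^{1/2}$, where $X=(x_{i\mu})$ is a real $M\times N$ matrix with independent centered entries of variance $N^{-1}$. Let $\lambda_1\ge\dots\ge\lambda_M$ be the eigenvalues of $Q$, with orthonormal eigenvectors $\xi_k$, and put
$$\mathbf F(x):=\sum_{k}\xi_k\xi_k^*\,\mathbf 1_{\{\lambda_k\le x\}},\qquad F_u(x):=\langle u,\mathbf F(x)u\rangle .$$
The function $F_u$ is the VESD in the direction of the unit vector $u$.

For $\Sigma=I$, Silverstein proposed to express the closeness of the eigenmatrix to Haar measure through the convergence of
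\begin{equation}\label{XM}
X_{M,u}(t):=\sqrt{M/2}\sum_{k\le Mt}\big(|\langle\xi_k,u\rangle|^2-M^{-1}\big)
\end{equation}
to a Brownian bridge. He proved this for symmetric entries and vectors with coordinates $\pm M^{-1/2}$ \cite{S90,S20}. Related results for Wigner matrices and for a two-parameter process are in \cite{BPZ,BG,Bou}. Bai, Miao and Pan \cite{BMP} proved a central limit theorem for integrals of analytic functions against the VESD. Yang \cite{Y} extended it to general $\Sigma$ and to finitely many smooth test functions on global or mesoscopic scales. For Wigner matrices, quantitative normality of a growing number of individual overlaps was obtained in \cite{BL}.

A second line of work concerns rates. Improving on \cite{XQB}, Xi, Yang and Yin \cite{XYY} showed for diagonal $\Sigma$ that $F_u$ is within $N^{-1/2+\epsilon}$ of its deterministic approximation, and that $\E F_u$ is within $N^{-1+\epsilon}$. They conjectured that the analogue of \eqref{XM} has a Gaussian limit, and they raised the problem of non-diagonal $\Sigma$.

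We show that a centered Gaussian process accounts for the entire gap between these two rates, realization by realization. This is the eigenvector counterpart of the Hungarian embedding of the empirical process \cite{KMT}. It requires the masses of the VESD in $N^{1-\epsilon}$ spectral windows to be approximated jointly, so it cannot be deduced from a central limit theorem and tightness. The usual proofs of such embeddings rely on independent increments, which the VESD does not have.

\subsection{Main results}

We write $\langle A\rangle:=N^{-1}\operatorname{Tr}A$. For complex vectors we use the bilinear notations $p\cdot q:=p^\top q$ and $A_{pq}:=p^\top Aq$. For $z=E+\ii\eta\in\mathbb C_+$, let $m=m(z)\in\mathbb C_+$ solve
\begin{equation}\label{MP}
1/m=-z+\langle T\rangle,\qquad T=T(z):=(\Sigma^{-1}+m)^{-1},
\end{equation}
and extend $m$ to $\mathbb C_-$ by conjugation. Then $m$ is the Stieltjes transform of the deformed Mar\v cenko--Pastur law $\rho$. This law has an atom $(1-M/N)_+$ at zero and a density on a finite union $\mathbb S$ of intervals, whose endpoints are called edges. The deterministic approximation $\mathbf F_c$ of $\mathbf F$ is defined by
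$$\int\frac{\dd\mathbf F_c(x)}{x-z}=R_c(z):=-z^{-1}(1+m\Sigma)^{-1}.$$

\begin{assm}\label{assm}
Fix a small constant $\tau>0$.

(i) The $x_{i\mu}$ are independent and real, with $\E x_{i\mu}=0$ and $\E x_{i\mu}^2=N^{-1}$. For every $k$, the $k$-th moments of $\sqrt Nx_{i\mu}$ are uniformly bounded. Moreover, for all $i$,
\begin{equation}\label{nondeg}
\mathfrak k_i:=N^{-1}\sum_\mu\big(\E(\sqrt Nx_{i\mu})^4-3\big)\ge-2+\tau .
\end{equation}

(ii) $\tau\le M/N\le\tau^{-1}$ and $|M/N-1|\ge\tau$.

(iii) $\Sigma$ is deterministic, $\tau\le\Sigma\le\tau^{-1}$, and $\rho$ is regular in the sense of \cite{KY}. That is, each edge $a$ satisfies $a\ge\tau$ and $\|(1+m(a)\Sigma)^{-1}\|\le\tau^{-1}$, distinct edges are at least $\tau$ apart, and for each $\tau'>0$ the density is bounded below by a positive constant at the points of $\mathbb S$ at distance at least $\tau'$ from the edges.
\end{assm}

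Let $\mathbf B(f)$, $f\in L^2(\rho)$, be centered jointly Gaussian symmetric $M\times M$ matrices, linear in $f$, with
\begin{equation}\label{covB}
\E\,\mathbf B(f)_{pq}\mathbf B(g)_{p'q'}=\big[(p\cdot p')(q\cdot q')+(p\cdot q')(q\cdot p')\big]\int fg\,\dd\rho+\sum_i\mathfrak k_ip_iq_ip'_iq'_i\int f\dd\rho\int g\,\dd\rho .
\end{equation}
This is a matrix-valued white noise with a correction on the diagonal. Put $Z(z):=\mathbf B((\cdot-z)^{-1})$ and
$$R_g(z):=z^{-1}\Sigma^{-1/2}T(z)Z(z)T(z)\Sigma^{-1/2},\qquad \mathbf\Gamma(x):=-\frac1\pi\int_0^\infty\Re R_g(x+\ii y)\,\dd y\quad(x>0).$$
The entries of $R_g(x+\ii y)$ have variance $O(1/y)$ as $y\to0$ and decay like $|z|^{-2}$ at infinity. Hence $\mathbf\Gamma$ is a continuous centered Gaussian process. It is constant on the gaps of $\mathbb S$ and vanishes to the right of $\mathbb S$.

\begin{thm}\label{main}
Suppose Assumption \ref{assm} holds, and let $u_1,\dots,u_d\in\mathbb R^M$, $d\le N$, be deterministic unit vectors. For any $\epsilon,D>0$ and all large $N$, there is a coupling of $X$ and $\mathbf B$ under which the following two estimates hold with probability at least $1-N^{-D}$. First,
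\begin{equation}\label{KMT}
\max_{a,b\le d}\ \sup_{x>0}\Big|\big\langle u_a,\big(\mathbf F(x)-\mathbf F_c(x)-N^{-1/2}\mathbf\Gamma(x)\big)u_b\big\rangle\Big|\le dN^{-1+\epsilon}.
\end{equation}
Second, for all $z$ with $|z|\ge\tau/2$ and $\eta\ge N^{-1+\epsilon}$,
\begin{equation}\label{second}
\max_{a,b\le d}\Big|\big\langle u_a,\big((Q-z)^{-1}-R_c(z)-N^{-1/2}R_g(z)\big)u_b\big\rangle\Big|\le\frac{dN^\epsilon}{N\eta}.
\end{equation}
\end{thm}

\begin{rem}
The exponent in \eqref{KMT} is optimal. With high probability, $F_u$ has at most $N$ jumps on $(0,\infty)$, of total size at least $\langle u,Qu\rangle/\|Q\|\ge c$. No continuous function is then closer to $F_u$ than $c/(2N)$. The bound is informative for $d\le N^{1/2-c}$; we do not claim that its dependence on $d$ is optimal.
\end{rem}

\begin{rem}
Taking expectations in \eqref{KMT} gives $\sup_x|\E F_u-\langle u,\mathbf F_cu\rangle|\le N^{-1+\epsilon}$ for non-diagonal $\Sigma$. Similarly, \eqref{second} is a pathwise version of the bound on the expected resolvent that is the key estimate of \cite{XYY}. Our moment assumptions are stronger than theirs. The covariance of $R_g$ is the one found in \cite{Y}. It involves the fourth cumulants, so in general the limit differs from the conditioned stochastic integral suggested in \cite[Section 1]{XYY}.
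\end{rem}

\begin{rem}\label{Rad}
For a fixed entry distribution, \eqref{nondeg} excludes only the symmetric Bernoulli law. We use it only in Lemma \ref{dyadic}(c). For $\Sigma=I$ and $d=1$, the proof of that lemma shows that it can be replaced by $\|u\|_\infty\le1-\tau$.
\end{rem}

Section \ref{sec:appl} derives consequences for partial sums and for tests. Section \ref{sec:red} reduces Theorem \ref{main} to a coupling of Haar wavelet coefficients, Proposition \ref{coupling}. That proposition contains the main new argument and is proved in Section \ref{sec:key}. Two auxiliary lemmas are proved in the appendix.

\section{Consequences and applications}\label{sec:appl}

\subsection{Partial sums of overlaps}
Define the classical locations by $\rho([\gamma_j,\infty))=(j-\frac12)/N$. We say that we are in the \emph{null case} if $\Sigma=I$, $M<N$ and all $\mathfrak k_i=0$.

\begin{cor}\label{cor1}
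Under Assumption \ref{assm}, for any deterministic unit vector $u$ there is a coupling such that, with probability at least $1-N^{-D}$,
$$\max_{j\le M\wedge N}\Big|\sum_{k\le j}|\langle\xi_k,u\rangle|^2-1+\mathbf F_c(\gamma_j)_{uu}+N^{-1/2}\mathbf\Gamma(\gamma_j)_{uu}\Big|\le N^{-1+\epsilon}.$$
In the null case, there is a standard Brownian bridge $\mathfrak b$ with $\sup_t|X_{M,u}(t)-\mathfrak b(t)|\le N^{-1/2+\epsilon}$, with the same probability.
\end{cor}
\begin{proof}
By Lemma \ref{input} below, the number of eigenvalues above $\gamma_j$ is $j+O_\prec(1)$, and $|\langle\xi_k,u\rangle|^2\prec N^{-1}$ for $k\le M\wedge N$. So the first claim follows from \eqref{KMT}.

In the null case, $R_c$ is the Stieltjes transform of the Mar\v cenko--Pastur law $F_{MP}$. Write $f[z,w]:=(f(z)-f(w))/(z-w)$. A direct computation from \eqref{MP} gives
$$\E R_g(z)_{uu}R_g(w)_{uu}=\frac{2T(z)^2T(w)^2m[z,w]}{zw}=\frac{2N}M\big(R_c[z,w]-R_c(z)R_c(w)\big).$$
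Hence $\mathbf\Gamma_{uu}$ has the law of $\sqrt{2N/M}\,\mathfrak b\circ F_{MP}$. Now reverse time and use the modulus of continuity of $\mathfrak b$.
\end{proof}

\subsection{Calibration of VESD tests}
In \cite{XYY}, signals are detected by scanning the distances $\|F_u-F_{MP}\|_\infty$ over many directions $u$. Choosing a threshold for such a scan requires far tails or joint laws. Let $\mathcal S_u:=\sqrt{M/2}\,\|F_u-F_{MP}\|_\infty$, and let $H$ be the distribution function of $\sup|\mathfrak b|$.

\begin{cor}
In the null case, $\PP(\mathcal S_u>t)=(1+o(1))(1-H(t))$ uniformly for $t\le C\sqrt{\log N}$. For orthonormal $u_1,\dots,u_d$,
$$\sup_t\big|\PP\big(\max_{a\le d}\mathcal S_{u_a}\le t\big)-H(t)^d\big|\le dN^{-1/2+\epsilon}.$$
\end{cor}
\begin{proof}
By \eqref{covB}, the bridges attached to orthogonal vectors are independent. The hazard rate of $H$ is $O(1+t)$, and $H^d$ has density $O(\sqrt{\log 2d})$. Both claims now follow from \eqref{KMT} with $D$ large.
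\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:red}

We write $\xi\prec\zeta$ if, for all $\epsilon,D>0$, we have $\PP(|\xi|>N^\epsilon\zeta)\le N^{-D}$ for large $N$, uniformly in all parameters. Since resolvents are Lipschitz with constants $N^{O(1)}$, such bounds hold simultaneously for all spectral parameters. Constants in $\lesssim$ and $\asymp$ depend only on fixed parameters. For $z$ in either half-plane we put $\eta=\eta_z:=|\Im z|$.

\subsection{The anisotropic local law}
Following \cite{KY}, let
$$G(z):=\begin{pmatrix}-\Sigma^{-1}&X\\X^*&-z\end{pmatrix}^{-1},\qquad \Pi(z):=\begin{pmatrix}-T&0\\0&m\end{pmatrix}.$$
The first block is indexed by $i$ and the second by $\mu$. The upper left block of $G$ is $\sG=z\Sigma^{1/2}(Q-z)^{-1}\Sigma^{1/2}$, and the lower left block is $X^*\sG/z$. For bounded $z$ we have $\|G\|\lesssim\eta^{-1}$. Put $m_N:=N^{-1}\sum_\mu G_{\mu\mu}$, let $\kappa$ be the distance from $\Re z$ to the set of edges, and define
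$$\theta(z):=\sqrt{\kappa+\eta},\qquad\Psi(z):=\sqrt{\frac{|\Im m|}{N\eta}}+\frac1{N\eta}.$$

\begin{lem}[{\cite[Theorems 3.6 and 3.12, Appendix A]{KY}}]\label{input}
Fix $\omega>0$.

(a) For $\omega\le|z|\le\omega^{-1}$, $\eta\ge N^{-1+\omega}$ and deterministic unit vectors $p,q\in\mathbb C^{M+N}$, we have $(G-\Pi)_{pq}\prec\Psi$ and $m_N-m\prec(N\eta)^{-1}$.

(b) For $j\le M\wedge N$ we have $\lambda_j-\gamma_j\prec N^{-2/3}\hat\jmath^{-1/3}$, where $\hat\jmath\ge1$ is the rank of $\gamma_j$ counted from the nearer end of its component of $\mathbb S$.

(c) The density of $\rho$ is comparable to $\sqrt\kappa$ on $\mathbb S$. For $|z|\ge\omega$ we have $|m|+\|T\|\lesssim1$. If also $|z|\le\omega^{-1}$, then $|m|\asymp1$, $|m'|\lesssim\theta^{-1}$ and $|\Im m|\lesssim\theta$, with $|\Im m|\asymp\theta$ when $\Re z\in\mathbb S$.
\end{lem}

By (a), the VESD of a deterministic unit vector $p$ gives mass $O_\prec(\eta)$ to every interval of length $\eta\ge N^{-1+\omega}$ away from zero. Summing dyadically,
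\begin{equation}\label{F}
\sum_k\frac{|\langle\xi_k,p\rangle|^2}{|\lambda_k-E|+\eta}\prec1\qquad(E\ge\tau/2,\ \eta\ge N^{-1+\omega}).
\end{equation}
The quantity that we shall couple with $N^{-1/2}Z$ is
$$\cY(z):=T^{-1}\Delta T^{-1},\qquad\Delta(z):=\sG(z)+T(z).$$
It determines the resolvent through
\begin{equation}\label{back}
(Q-z)^{-1}-R_c(z)=z^{-1}\Sigma^{-1/2}T\cY T\Sigma^{-1/2}.
\end{equation}

\subsection{Dyadic coordinates}
Fix a small $\epsilon>0$. We first restrict $\cY$ to a subspace of small dimension.

Call $f(s)$ \emph{admissible} if it is a product of at most ten factors of the form $s^{-1/2}$ or $(s^{-1}+m(z))^{\pm1}$, with possibly different $|z|\ge\tau/4$. These functions are analytic and uniformly bounded in a $c$-neighborhood of the spectrum of $\Sigma$. Split this spectrum into $O(1)$ pieces of diameter at most $c/4$. For a real unit vector $p$, let $\cV(p)$ be the span of the vectors $\Sigma^j\mathbf 1_{\rm piece}(\Sigma)p$ with $j\le C\log N$. By Taylor expansion, $f(\Sigma)p$ is within $N^{-10}$ of the complexification of $\cV(p)$ for every admissible $f$. With $P_\cV$ denoting orthogonal projection, we get
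\begin{equation}\label{env}
|(f(\Sigma)p)_i|\lesssim v_i(p):=|P_{\cV(p)}e_i|+N^{-1/2},\qquad\sum_iv_i(p)^2\lesssim\log N .
\end{equation}
Put $\cV:=\sum_a\cV(u_a)$ and $n:=\dim\cV\lesssim d\log N$. Let $\mathcal P$ be the union of an orthonormal basis $p_1,\dots,p_n$ of $\cV$ and orthonormal bases of the $\cV(u_a)$. Set
$$K_0:=n^2N^\epsilon\wedge N^{1-\epsilon},\qquad\sigma:=nN^\epsilon .$$

For each $j$ with $N2^{-j}\ge K_0$, divide every component of $\mathbb S$ into $2^j$ intervals of equal $\rho$-mass. These intervals form generation $j$. Those of the last generation are called \emph{cells}. By Lemma \ref{input}(c), neighbors in a generation have comparable lengths, and
$$K_I:=N\rho(I)\asymp N2^{-j}\asymp N|I|\theta_I,\qquad\theta_I:=\sqrt{\dist(I,\text{edges})+|I|}.$$
For an endpoint $\gamma$ of a cell, let $h_\gamma$ be the length of the shorter adjacent cell. For a dyadic interval $I=[\gamma,\gamma']$, let $\mathcal C_I$ be the path that goes from $\gamma+\ii h_\gamma$ up to height $|I|\wedge1$, across, and down to $\gamma'+\ii h_{\gamma'}$. For $f$ analytic on $\mathbb C_+$, put
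$$f\{I\}:=\frac1\pi\Im\int_{\mathcal C_I}f(z)\,\dd z .$$
If $I_\pm$ are the children of $I$, then $f\{I\}=f\{I_-\}+f\{I_+\}$.

We use the following functionals, indexed by $\alpha$:
\begin{itemize}
\item $f\{I\}$, for each component $I$ of $\mathbb S$;
\item $f\{I_-\}-f\{I_+\}$, for each dyadic interval $I$ that is not a cell;
\item $\Im f(\ii)$, included only if $M<N$.
\end{itemize}
In the first two cases let $(\eta_\alpha,\theta_\alpha,K_\alpha):=(|I|,\theta_I,K_I)$, and in the last let it be $(1,1,N)$. Each functional has the form $\Im\int f\,\dd\nu_\alpha$, where $\nu_\alpha$ is a complex measure on
$$\mathbf D:=\{z\in\mathbb C_+:\Re z\in\mathbb S,\ \eta\le1,\ N\eta\theta(z)\ge cK_0\}\cup\{\ii\}.$$
On $\mathbf D$ we have $N^{-1/2}\lesssim\Psi\asymp\sqrt{\theta/(N\eta)}\lesssim\theta K_0^{-1/2}$. Direct integration gives
\begin{equation}\label{nu}
\int|\dd\nu_\alpha|\lesssim\eta_\alpha,\qquad\int\frac{|\dd\nu_\alpha|}\eta\lesssim\log N,\qquad\int\Psi\,|\dd\nu_\alpha|\lesssim\frac{\sqrt{K_\alpha}}N .
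\end{equation}

Define real symmetric forms on $\cV$ by
$$W_\alpha:=N\Im\int\cY\,\dd\nu_\alpha\Big|_{\cV},\qquad V_\alpha:=\sqrt N\,\Im\int Z\,\dd\nu_\alpha\Big|_{\cV}.$$
Thus $W$ and $V$ take values in $\mathcal H:=\bigoplus_\alpha\operatorname{Sym}(\cV)$. We equip $\mathcal H$ with the Hilbert--Schmidt norm $\|\cdot\|$ and with the norm $|y|_\infty:=\max_{\alpha}\max_{p,q\in\mathcal P}|y_\alpha(p,q)|$. Let $\mathbf K$ be the operator that multiplies the $\alpha$-th component by $K_\alpha$.

\begin{lem}\label{dyadic}
(a) For every $E\in\mathbb R$ and every generation, $\sum_I|I|/\theta_I^2$ and $\sum_I|I|/(|I|+\dist(E,I))$ are $O(\log N)$. In particular $\sum_\alpha\eta_\alpha^2/K_\alpha\prec N^{-1}$.

(b) The matrix $\mathsf k_{II'}:=|I|/(|I|+\dist(I,I'))$, indexed by one generation, has operator norm $O(\log N)$.

(c) $\operatorname{Cov}(V)+\sigma^2\ge c\mathbf K$.
\end{lem}

\begin{prop}\label{coupling}
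For every $D$ and all large $N$, there is a coupling of $X$ and $\mathbf B$ such that $\PP(|W-V|_\infty>nN^{2\epsilon})\le N^{-D}$.
\end{prop}

\subsection{From the coordinates to the VESD}

\begin{proof}[Proof of Theorem \ref{main}]
Use the coupling of Proposition \ref{coupling}. For $p,q\in\mathcal P$ put
$$\cE:=\cY_{pq}-N^{-1/2}Z_{pq},\qquad\mathfrak e:=nN^{-1+3\epsilon},\qquad\eta_0:=N^{-1+\epsilon}.$$
All statements below hold with probability $1-O(N^{-D})$.

Since $\cE\{I_\pm\}=\frac12\big(\cE\{I\}\pm(\cE\{I_-\}-\cE\{I_+\})\big)$, the sum of $\cE\{I\}$ over any run of consecutive cells is at most $\mathfrak e$ in absolute value. Lemma \ref{input}(a) and Gaussian tails also give the a priori bound $\cE\prec\Psi$.

By Lemma \ref{input}(b), $\cE$ is analytic away from $0$ and an $O_\prec(N^{-2/3})$-neighborhood of $\mathbb S$, and it vanishes at infinity. Writing $\cY=T^{-1}\sG T^{-1}+T^{-1}$, we see that $\cE$ is analytic at $0$ if $M>N$. If $M<N$, then $\sG=O(z)$ near $0$, so $\cE$ has at most a simple pole there.

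Surround each component of $\mathbb S$ by a closed contour as follows. Concatenate the paths $\mathcal C_I$ of its cells, join each end $a+\ii h_a$ to the real axis outside $\mathbb S$ by a quarter circle centered at $a$, and reflect in the real axis. Since $h_a\asymp(K_0/N)^{2/3}$, these contours enclose all nonzero eigenvalues. On each $\mathcal C_I$ and each quarter circle, $\int|\cE||\dd z|\le\mathfrak e$. This follows from $\cE\prec\Psi$, except on the part of a quarter circle with $\eta\le\eta_0$, where $\cE\prec1$ by \eqref{F}.

Choose a point $x_I$ in each cell. Suppose first that $|z-x_I|\ge C|I|$ for all cells. Apply Cauchy's formula and replace the kernel by $(x_I-z)^{-1}$ on $\mathcal C_I$ and on its reflection. This gives
$$\cE(z)=-\frac{c_0}z+\sum_I\frac{\cE\{I\}}{x_I-z}+O\Big(\frac{\mathfrak e}\eta+\sum_I\frac{\mathfrak e|I|}{|x_I-z|^2}\Big)=-\frac{c_0}z+O\Big(\frac{\mathfrak e}\eta\Big),$$
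where the last step is a summation by parts. Here $c_0$ is real, and $c_0=0$ if $M>N$. If $M<N$, taking $z=\ii$ and using $|\Im\cE(\ii)|\le\mathfrak e$ shows that $c_0=O(\mathfrak e)$. If instead $|z-x_I|<C|I|$ for some cell, then $N\eta\theta(z)\lesssim K_0$, and the a priori bound gives $\cE\prec\sqrt{K_0}/(N\eta)$. In both cases,
$$|\cE(z)|\lesssim\mathfrak e/\eta\qquad(\eta\ge\eta_0).$$

Up to a negligible error, $T\Sigma^{-1/2}u_a$ is a combination of $O(\log N)$ vectors of $\mathcal P$, with a coefficient vector of bounded Euclidean norm. By \eqref{back}, the left side of \eqref{second} is therefore $O(\mathfrak e\log N/(|z|\eta))$. This proves \eqref{second} after renaming $\epsilon$.

Next let $\tau/2\le x\le C$, where $x$ is not an eigenvalue. Then
$$\mathbf F(x)-\mathbf F_c(x)=-\frac1\pi\int_0^\infty\Re\big[(Q-x-\ii y)^{-1}-R_c(x+\ii y)\big]\dd y .$$
Subtract $N^{-1/2}\mathbf\Gamma(x)$ and test against $u_a,u_b$. The range $y\ge\eta_0$ contributes $O(\mathfrak e\log^2N)$. In the range $y\le\eta_0$ we treat the three terms separately.
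\begin{itemize}
\item The resolvent contributes $O_\prec(\eta_0)$, by \eqref{F} and $|\int_0^{\eta_0}\Re(\lambda-x-\ii y)^{-1}\dd y|\lesssim\eta_0/(\eta_0+|\lambda-x|)$.
\item $R_c$ is bounded, so it contributes $O(\eta_0)$.
\item Gaussian tails, Cauchy estimates and a union bound over dyadic squares give $R_g(x+\ii y)_{u_au_b}\prec y^{-1/2}\log(2/y)$, simultaneously in $x$ and $y$. So this term contributes $O_\prec(\sqrt{\eta_0/N})$.
\end{itemize}
The bound extends to eigenvalues $x$ by right continuity. All three functions in \eqref{KMT} are constant on $(0,\tau/2]$ and on $[C,\infty)$. This proves \eqref{KMT}.
\end{proof}

\section{Proof of Proposition \ref{coupling}}\label{sec:key}

If $n>N^{1/2-\epsilon}$, any coupling works, because $|W|_\infty+|V|_\infty\prec\sqrt N$ by \eqref{nu}. So we assume $K_0=n^2N^\epsilon$. In particular, $n\Psi\lesssim\theta$ on $\mathbf D$.

\subsection{Sketch of the proof}
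We interpolate between $W$ and $V$, add Gaussian noise of size $\sigma$, and bound the velocity of the interpolation in the norm $|\cdot|_\infty$. Bounding such velocities by Stein identities and Hermite polynomials goes back to \cite{LNP,Bon}, and Stein's method was applied to strong embeddings of random walks in \cite{Cha}. Here the dimension of $\mathcal H$ is nearly $N$, and each coordinate has to be matched with an error that does not grow with its variance. Two choices make this possible.

The first is the Stein identity. The usual self-consistent equation writes $\cY(z)$ as the divergence of a rank-one vector field. That field is too large for us to control the higher cumulants at small scales. We use instead a smaller field, obtained by integrating a product of two resolvents from $z$ up to height one. It is a static analogue of the method of characteristics \cite{vSW}. A particular weight, $\Sigma^{-1}T$, makes its divergence explicit for every $\Sigma$.

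The second choice concerns the error tensors. We always integrate by parts in the index carried by the vector field and keep an index carried by a derivative of $W$. The resulting sums over scales and locations are only logarithmic.

\subsection{Divergence identities}
For $e=(i,\mu)$ let $\partial_e:=\partial/\partial x_e$ and $\hp_e:=N^{-1/2}\partial_e$. Recall that $\partial_{i\mu}G_{ab}=-G_{ai}G_{\mu b}-G_{a\mu}G_{ib}$. The \emph{divergence} of a field $F=(F_e)$ is
$$\delta F:=\sum_e(x_eF_e-N^{-1}\partial_eF_e).$$
Let $c_{r,e}$ be the $r$-th cumulant of $\sqrt Nx_e$. The cumulant expansion \cite{KKP,HKR} reads
\begin{equation}\label{cum}
\E[h\,\delta F]=N^{-1/2}\sum_e\E\Big[F_e\hp_eh+\sum_{r=2}^R\frac{c_{r+1,e}}{r!}\hp_e^r(F_eh)\Big]+\mathrm{Rem}.
\end{equation}
All our functions have polynomially bounded derivatives. So, up to $O(N^{-D})$, the remainder is bounded by a constant times $\sum_e\E\sup|\hp_e^{R+1}(F_eh)|$. The supremum is over replacements of $x_e$ by a number of size at most $N^{-1/2+\omega}$, where $\omega>0$ is arbitrarily small. By the resolvent expansion, such a replacement costs only a factor $N^\omega$ in the first bound of Lemma \ref{input}(a).

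When $h$ is a function of some observables, we sort the terms of \eqref{cum} by the order of the derivative of that function. The coefficients of orders zero and one are
\begin{align*}
\mathcal L_0(F)&:=N^{-1/2}\sum_e\sum_{r=2}^R\frac{c_{r+1,e}}{r!}\hp^r_eF_e,\\
\mathcal L_1(F,Y)&:=N^{-1/2}\sum_e\Big[F_e\hp_eY+\sum_{r=2}^R\frac{c_{r+1,e}}{r!}\sum_{j=1}^r\binom rj\hp_e^{r-j}F_e\,\hp_e^jY\Big],
\end{align*}
where $Y$ is the observable.

For $z,w\in\mathbf D\cup\overline{\mathbf D}$ put
$$\phi:=N\Psi(z)\Psi(w),\qquad\eta_\wedge:=\eta_z\wedge\eta_w,\qquad\ell:=|z-w|+\eta_z+\eta_w .$$
For a bounded deterministic vector $p$, the local law gives $|G(z)p|\prec\sqrt N\Psi(z)$. The resolvent identity gives $\sum_\mu G_{p\mu}(z)G_{\mu q}(w)=\sG[z,w]_{pq}$. Moreover,
\begin{equation}\label{div}
\sG[z,w]_{pq}=m[z,w]\,(T(z)T(w))_{pq}+O_\prec\Big(\frac{\Psi(z)+\Psi(w)}\ell\Big),\qquad|m[z,w]|\lesssim\phi\wedge\frac{\theta(z)+\sqrt\ell}\ell .
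\end{equation}
Indeed, if $|z-w|\ge c\ell$, use the local law and $|m(z)-m(w)|\lesssim\theta(z)+\sqrt\ell$, which follows from Lemma \ref{input}(c). Otherwise use Cauchy estimates. The bound $|m[z,w]|\lesssim\phi$ is the Cauchy--Schwarz inequality in $L^2(\rho)$.

The next lemma contains an averaged law and a crude two-resolvent law. Related laws were proved in \cite{LP}. We give a direct proof, valid up to the edges, in the appendix.

\begin{lem}\label{two}
Let $A$ be a bounded deterministic function of $\Sigma$, and let $p,q\in\mathbb C^M$ be bounded deterministic vectors. Then $\langle A\Delta(z)\rangle\prec(N\eta_z)^{-1}$. Moreover, the field $F_{i\mu}=(A\sG(z)p)_iG_{\mu q}(w)$ and the quantity
$$\mathcal X:=p^\top\sG(z)A\big(1+T(w)^{-1}\sG(w)\big)q-\langle AT(z)\rangle\,\sG[z,w]_{pq}$$
satisfy
\begin{equation}\label{Xb}
\delta F=\mathcal X+O_\prec\big(\phi/(N\eta_\wedge)\big),\qquad\mathcal X\prec\Lambda:=\phi\,(N\eta_\wedge)^{-1/2}.
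\end{equation}
\end{lem}

Replacing $A$ by $AT(w)$ and using \eqref{div}, we obtain
\begin{equation}\label{twolaw}
p^\top\sG(z)A\sG(w)q=p^\top T(z)\big(A+m[z,w]\langle AT(z)T(w)\rangle\big)T(w)q+O_\prec\Big(\Lambda+\frac{\Psi(z)+\Psi(w)}\ell\Big).
\end{equation}

\subsection{The vector field}
Fix $z\in\mathbf D$ and $p,q\in\mathcal P$. Put $z_*:=\Re z+\ii$ and $\hat p:=T(z)^{-1}p$. For $\zeta$ on the segment $[z,z_*]$, let $A(\zeta):=\Sigma^{-1}T(\zeta)=1-mT$ and define
$$F^\zeta_{i\mu}:=(A\sG\hat p)_i\,G_{\mu,T^{-1}q}\quad\text{(all evaluated at $\zeta$)},\qquad F^*_{i\mu}:=q_i\,G_{\mu\hat p}(z_*),$$
\begin{equation}\label{field}
F_{z,p,q}:=F^*+\int_z^{z_*}\frac{m'(\zeta)}{m(\zeta)}F^\zeta\,\dd\zeta .
\end{equation}
This field is bilinear in $p$ and $q$. Finally, let $\chi(z,w):=\sqrt{\theta(z)/\ell}+\theta(z)^{-1/2}$.

\begin{lem}\label{rep}
Let $F=F_{z,p,q}$, $w\in\mathbf D\cup\overline{\mathbf D}$ and $p',q'\in\mathcal P$. Then, for every fixed $r\ge0$,
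\begin{gather}
\hp_{i\mu}^rF_{i\mu}\prec N^{-1/2}(v_i(p)+v_i(q)),\label{r1}\\
|\cY_{pq}(z)-\delta F|+|\mathcal L_0(F)|\prec(N\eta_z)^{-1},\label{r2}\\
\mathcal L_1(F,\cY_{p'q'}(w))=N^{-1}\E\big[Z_{pq}(z)Z_{p'q'}(w)\big]+O_\prec\big(N^{-3/2}\chi(z,w)/\eta_w\big).\label{r3}
\end{gather}
\end{lem}

\begin{proof}
In this proof $m,T,A,\Psi,\theta,\eta$ are evaluated at $\zeta$, and a subscript $w$ means evaluation at $w$. The letter $H$ stands for $F^\zeta$, or for $F^*$ with $\zeta=z_*$. We write $Y:=\cY_{p'q'}(w)$.

\emph{Step 1: structure of the derivatives.} Put $s_i:=\Psi+v_i(p)+v_i(q)$ and $s'_i:=\Psi_w+v_i(p')+v_i(q')$. Then $s_i\lesssim1$ and $\sum_is_i^2\prec N\Psi^2$, and likewise for $s'$.

Each term of $\partial_{i\mu}^rH_{i\mu}$ is a product of factors of size $O_\prec(1)$. Two of them carry $p$ and $q$ and are $O_\prec(s_i)$ by \eqref{env}. The index $\mu$ occurs $r+1$ times. A \emph{mixed} entry, meaning one in which $\mu$ occurs exactly once, is $O_\prec(\Psi)$. The same description applies to $\partial_{i\mu}^rY$, with $r$ occurrences of $\mu$. Hence, for $r\ge0$ in the first line and $r\ge1$ in the second,
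\begin{equation}\label{par}
\begin{aligned}
\partial^rH&\prec s_i^2,&\qquad\partial^rH&\prec s_i\Psi\quad(r\text{ even}),\\
\partial^rY&\prec s_i'^2,&\partial^rY&\prec s'_i\Psi_w\quad(r\text{ odd}).
\end{aligned}
\end{equation}
Furthermore,
\begin{equation}\label{cc}
\partial H=c_iG_{\mu\mu}(\zeta)+O_\prec(\Psi^2),\qquad\partial^2Y=c'_iG_{\mu\mu}(w)+O_\prec(\Psi_w^2),
\end{equation}
where $c_i\prec s_i^2$ and $c'_i\prec s_i'^2$ do not depend on $\mu$.

In particular $\hp^rH\prec s_i\Psi$ for all $r$. Since $|m'|\lesssim1/\theta$, we have $\int|m'|\Psi|\dd\zeta|\lesssim N^{-1/2}$ and $\int|m'|\Psi^2|\dd\zeta|\prec N^{-1}$. This proves \eqref{r1}.

For bounded deterministic $b_\mu$ and $y\in\mathbb C^M$, writing $G_{\mu\mu}=m+O_\prec(\Psi)$ and applying the local law to the vector $b$ gives
\begin{equation}\label{resum}
\sum_\mu b_\mu G_{\mu y}(z_1)G_{\mu\mu}(z_2)\prec N\Psi(z_1)\Psi(z_2).
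\end{equation}

\emph{Step 2: proof of \eqref{r2}.} Put $\mathfrak y(\zeta):=\hat p^\top\Delta(\zeta)T(\zeta)^{-1}q$, so that $\mathfrak y(z)=\cY_{pq}(z)$. Differentiating $\sG/\zeta=(XX^*-\zeta\Sigma^{-1})^{-1}$ and \eqref{MP} gives
$$\sG\Sigma^{-1}\sG=\zeta\sG'-\sG,\qquad\zeta-\langle AT\rangle=-m/m'.$$
So the first part of \eqref{Xb}, with both spectral parameters equal to $\zeta$, becomes
$$\delta F^\zeta=-\frac m{m'}\hat p^\top(\sG'+m'\sG T)T^{-1}q+O_\prec(\Psi^2/\eta)=-\frac m{m'}\mathfrak y'(\zeta)+O_\prec(\Psi^2/\eta).$$
From the first block row of $G^{-1}G=1$ we also get
$$\delta F^*=q^\top\big(1+(\Sigma^{-1}+m_N)\sG+N^{-1}\sG'\big)\hat p=\mathfrak y(z_*)+O_\prec(N^{-1}).$$
Since $\int|m'|\Psi^2\eta^{-1}|\dd\zeta|\lesssim(N\eta_z)^{-1}$, integration gives the first bound in \eqref{r2}.

For the second it suffices to show $\mathcal L_0(H)\prec\Psi^2/\eta$. The terms with $r\ge3$ are $O_\prec(N^{-1}\sum_is_i^2)=O_\prec(\Psi^2)$. A term of $\partial^2H$ contains either three mixed entries, or one mixed entry and one factor $G_{\mu\mu}$. By \eqref{resum}, its weighted sum over $\mu$ is $O_\prec(N\Psi^2s_i)$. Hence $r=2$ contributes $O_\prec(\sqrt N\Psi^3)$, and $\sqrt N\Psi\lesssim\eta^{-1}$.

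\emph{Step 3: the cumulant terms of $\mathcal L_1(H,Y)$.} We claim that all of them are $O_\prec(\sqrt N\Psi^2\Psi_w^2)$, apart from one explicit term.

For $r=2$, by \eqref{cc} and \eqref{resum}, the weighted sums over $\mu$ of $\partial H\,\partial Y$ and of $H\,\partial^2Y$ are $O_\prec(N\Psi\Psi_ws_is'_i)$. Since $\sum_is_is'_i\prec N\Psi\Psi_w$ and the prefactor is $N^{-3/2}$, the claim holds. For $r\ge4$, \eqref{par} gives $N^{-3/2}\sum_is_i^2s_i'^2\prec\sqrt N\Psi^2\Psi_w^2$. For $r=3$ and $j=1,3$, the parity bounds in \eqref{par} give $O_\prec(\Psi^2\Psi_w^2)$.

For $r=3$ and $j=2$, we replace each entry in \eqref{cc} by its deterministic limit:
\begin{gather*}
\partial^2Y=2m_wp'_iq'_i+O_\prec(s'_i\Psi_w),\\
\partial F^*=m(T\hat p)_iq_i+O_\prec(s_i\Psi),\qquad\partial F^\zeta=-m(AT\hat p)_iq_i+O_\prec(s_i\Psi).
\end{gather*}
The errors contribute $O_\prec(\Psi\Psi_w^2+\Psi^2\Psi_w)$, which is within the claimed bound. For $F^*$ the explicit term is $N^{-1}mm_w\sum_i\mathfrak k_i(T\hat p)_iq_ip'_iq'_i$. For $F^\zeta$ it is the same expression with $T$ replaced by $-AT$.

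\emph{Step 4: the leading term of $\mathcal L_1(H,Y)$.} Put $\hat p':=T_w^{-1}p'$, $\hat q':=T_w^{-1}q'$ and $g:=m[\zeta,w]$. Let ``sym'' denote the preceding term with $p'$ and $q'$ exchanged. Then
\begin{align*}
\sum_eF^*_e\partial_eY&=-\big(q^\top\sG_w\hat p'\big)\,\sG[\zeta,w]_{\hat p\hat q'}+\text{sym},\\
\sum_eF^\zeta_e\partial_eY&=-\big(\hat p^\top\sG A\sG_w\hat p'\big)\,\sG[\zeta,w]_{T^{-1}q,\hat q'}+\text{sym}.
\end{align*}
In both lines the first factor is $O_\prec(\phi)$. Replace the two factors by their limits, using the local law, \eqref{div} and \eqref{twolaw}. With $\bar\theta:=\theta+\sqrt\ell\gtrsim\theta_w$, the error is
$$O_\prec\Big(\frac{\phi(\Psi+\Psi_w)+\Lambda\bar\theta}\ell\Big)=O_\prec\Big(\frac{\phi\sqrt{\bar\theta}}{\ell\sqrt{N\eta_\wedge}}\Big)=O_\prec\Big(\frac{\theta\,\chi(\zeta,w)}{\sqrt N\,\eta\eta_w}\Big).$$
In the last step we used $\phi\asymp\sqrt{\theta\theta_w/(\eta\eta_w)}$ and $\sqrt{\eta\eta_w\eta_\wedge}\ge\eta\eta_w/\sqrt\ell$. After division by $N$, this bound also dominates the error in Step 3.

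\emph{Step 5: integration.} Define
$$\Xi(\zeta):=g\big[(q\cdot q')\,\hat p^\top Tp'+\text{sym}\big]+mm_w\sum_i\mathfrak k_i(T\hat p)_iq_ip'_iq'_i .$$
By \eqref{covB}, $\Xi(z)=\E[Z_{pq}(z)Z_{p'q'}(w)]$. By Steps 3 and 4, the deterministic part of $N\mathcal L_1(F^*,Y)$ is $\Xi(z_*)$. The deterministic part of $N\mathcal L_1(F^\zeta,Y)$ is obtained from $\Xi(\zeta)$ by replacing $gT$ with $-T(gA+g^2\langle ATT_w\rangle)$, and $mT$ with $-mAT$.

Equation \eqref{MP} gives $1/g=(mm_w)^{-1}-\langle TT_w\rangle$. Regarding $m$ as the variable, we find $m\,\partial_mg=g+g^2\langle ATT_w\rangle$. Since $\partial_mT=-T^2$,
$$-m\,\partial_m(gT)=-T\big(gA+g^2\langle ATT_w\rangle\big),\qquad-m\,\partial_m(mT)=-mAT .$$
So the deterministic part of $N\mathcal L_1(F^\zeta,Y)$ equals $-(m/m')\Xi'(\zeta)$. By \eqref{field}, the deterministic parts add up to $\Xi(z)$.

Finally, $\chi(\zeta,w)\lesssim\chi(z,w)$ on $[z,z_*]$. Indeed, $\ell(\zeta,w)\gtrsim\ell(z,w)$, and either $\theta(\zeta)\asymp\theta(z)$ or $\theta(\zeta)/\ell\lesssim\eta^{-1/2}\le\theta(z)^{-1}$. Integrating the errors against $|m'||\dd\zeta|\lesssim|\dd\zeta|/\theta$ costs one logarithm, which proves \eqref{r3}.
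\end{proof}

Define the $\mathcal H$-valued field $\mathbf a=(\mathbf a_e)$ by letting $\mathbf a_{e,\alpha}(p,q)$ be the symmetrization in $p,q$ of $N\Im\int(F_{z,p,q})_e\,\dd\nu_\alpha(z)$. By \eqref{r2} and \eqref{nu},
\begin{equation}\label{order0}
|W-\delta\mathbf a|_\infty+|\mathcal L_0(\mathbf a)|_\infty\prec1 .
\end{equation}
By \eqref{r1} and Lemma \ref{dyadic}(a),
\begin{equation}\label{abound}
\|\mathbf K^{-1/2}\hp_{i\mu}^r\mathbf a_{i\mu}\|\prec\sqrt n\,\bar v_i,\qquad\bar v_i^2:=\sum_{a\le n}v_i(p_a)^2,\qquad\sum_i\bar v_i^2\prec n .
\end{equation}

If $\alpha$ comes from the interval $I$, then
$$\int\chi(z,w)|\dd\nu_\alpha(z)|\lesssim|I|\Big(\sqrt{\frac{\theta_I}{|I|+\dist(\Re w,I)}}+\theta_I^{-1/2}\Big).$$
For the remaining index the integral is $O(1)$. Lemma \ref{dyadic}(a) then gives $N\sum_\alpha K_\alpha^{-1}(\int\chi|\dd\nu_\alpha|)^2\prec1$, uniformly in $w$. Now integrate \eqref{r3} in $z$ and $w$, use Minkowski's inequality and \eqref{nu} in $w$, and sum over the $n^2$ pairs of basis vectors. For every $\beta$ and all $p',q'\in\mathcal P$ we get
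\begin{equation}\label{order1}
\Big\|\mathbf K^{-1/2}\Big(\mathcal L_1\big(\mathbf a,W_\beta(p',q')\big)-\E\big[V\,V_\beta(p',q')\big]\Big)\Big\|\prec n .
\end{equation}

\subsection{Derivatives of the coordinates}

\begin{lem}\label{der}
For every fixed $r\ge1$, uniformly in $i$ and $\mu$:

(a) $\hp^r_{i\mu}W_\beta(p,q)\prec v_i(p)+v_i(q)$ for $p,q\in\mathcal P$;

(b) $\|\hp^r_{i\mu}W\|\prec\sqrt n$;

(c) for fixed $i$, the matrix with columns $\mathbf K^{-1/2}\hp_{i\mu}^rW$, indexed by $\mu$, has operator norm $O_\prec(1)$.
\end{lem}

\begin{proof}
By \eqref{par}, $\hp^r\cY_{pq}\prec N^{-1/2}s_i\Psi$. Together with \eqref{nu} this gives (a).

Consider the vectors $b(z):=(G_{i,T^{-1}p_a})_{a\le n}$ and $c(z):=(G_{\mu,T^{-1}p_a})_{a\le n}$, regarded as elements of the complexification of $\cV$. They satisfy $|b|\prec1$ and $|c|\prec\sqrt n\Psi\lesssim1$. On $\cV$ we have $\partial\cY=-b\otimes c-c\otimes b$. Higher derivatives are sums of tensor products of two of these vectors, with coefficients $O_\prec(1)$. By \eqref{nu},
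$$\|\hp W_\beta\|\prec\sqrt{nK_\beta/N},\qquad\|\hp^rW_\beta\|\prec\eta_\beta\quad(r\ge2).$$
Since $\sum_\beta K_\beta\prec N$ and $\sum_\beta\eta_\beta^2\prec1$, this proves (b). For $r\ge2$, (c) follows by passing to the Hilbert--Schmidt norm, because $N\sum_\beta\eta_\beta^2/K_\beta\prec1$.

For $r=1$ we must show that $\sum_\mu\langle y,\hp_{i\mu}W\rangle^2\prec\sum_\beta K_\beta\|y_\beta\|^2$, simultaneously for all $y\in\mathcal H$. The vector on the left is
$$\big(\langle y,\hp_{i\mu}W\rangle\big)_\mu=-2\sqrt N\,\Im\,X^*\Sigma^{1/2}\sum_\beta\int(Q-z)^{-1}\big(\Sigma^{-1/2}+m\Sigma^{1/2}\big)y_\beta b(z)\,\dd\nu_\beta(z).$$
For the index attached to the point $\ii$, and for those attached to whole components, we may treat each index separately; the first is immediate, and the others are covered by the argument below for generation zero. There are $O(\log N)$ generations, so we may assume that $y$ is supported on one of them, with $K_I\asymp K$ and one index for each interval.

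Let $\mathsf P_{I'}$ be the spectral projection of $Q$ on an interval $I'$ of this generation. If $I'$ ends at an edge, extend it slightly, so that by Lemma \ref{input}(b) all nonzero eigenvalues are covered. Then $|X^*\Sigma^{1/2}x|^2\lesssim\sum_{I'}|\mathsf P_{I'}x|^2$ for all $x$. We also have $\mathsf P_{I'}\le C|I'|\Im(Q-z)^{-1}$, where $z$ lies above $I'$ at height $|I'|\wedge1$. Applying the local law entrywise to an $n\times n$ matrix gives
$$\|\mathsf P_{I'}\Sigma^{\pm1/2}P_\cV\|^2\prec|I'|\big(\theta(z)+n\Psi(z)\big)\lesssim K/N .$$
Finally, if $\beta$ comes from $I$, then $\int\|\mathsf P_{I'}(Q-z)^{-1}\|\,|\dd\nu_\beta|\prec\mathsf k_{II'}$. Therefore
$$\sum_\mu\langle y,\hp_{i\mu}W\rangle^2\prec K\sum_{I'}\Big(\sum_I\mathsf k_{II'}\|y_I\|\Big)^2\prec K\sum_I\|y_I\|^2,$$
by Lemma \ref{dyadic}(b).
\end{proof}

\subsection{The interpolation}

\begin{proof}[Proof of Proposition \ref{coupling}]
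Take $X$, $V$ and a standard Gaussian vector $\mathbf g\in\mathcal H$ independent. For $0\le t\le1$ put
$$W_t:=\sqrt t\,W+\mathcal N_t,\qquad\mathcal N_t:=\sqrt{1-t}\,V+\sigma\mathbf g,\qquad\bar t:=1-t+N^{-1}.$$
By Lemma \ref{dyadic}(c), the covariance $\mathbf C_t$ of $\mathcal N_t$ satisfies
\begin{equation}\label{Ct}
\mathbf C_t\ge c\,\bar t\,\mathbf K,\qquad\mathbf C_t\ge\sigma^2 .
\end{equation}

We claim that there are random vectors $U_t\in\mathcal H$, with polynomially bounded second moments of $\sqrt t\,U_t$, such that for every Lipschitz function $f:\mathcal H\to[0,1]$,
\begin{equation}\label{vel}
\frac{\dd}{\dd t}\E f(W_t)=\E\langle U_t,\nabla f(W_t)\rangle+O(t^{-1/2}N^{-D}),\qquad|U_t|_\infty\prec n\,(t^{-1/2}+\bar t^{-1}).
\end{equation}
Neither $U_t$ nor the error bound depends on $f$.

Averaging over $\mathbf g$ makes $f$ smooth, with $k$-th derivative $O(\sigma^{-k})$ as a multilinear form. Higher derivatives of $f$ below are understood after this averaging. We have
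$$\frac\dd{\dd t}\E f(W_t)=\frac1{2\sqrt t}\E\langle W,\nabla f\rangle-\frac12\E\langle\operatorname{Cov}V,\nabla^2f\rangle .$$
Write $W=\delta\mathbf a+(W-\delta\mathbf a)$ and apply \eqref{cum} to $\E\langle\delta\mathbf a,\nabla f\rangle$.

Consider first the remainder. With high probability, each factor $\hp^rW$ produced by the chain rule contributes at most $\|\hp^rW\|/\sigma\le N^{-\epsilon/2}\wedge N^{C-r/3}$, and $\|\hp^r\mathbf a\|\le N^{C-r/3}$. The first bound is Lemma \ref{der}(b), whose proof is stable under the replacement of one entry if $\omega\ll\epsilon$. In a derivative of order $R+1$, either there are many factors or one of them has high order. So the remainder is $O(N^{-D})$ for $R$ large.

The other terms have the form $t^{(k-1)/2}\E\langle\mathcal T,\nabla^{k+1}f\rangle$, where $\mathcal T$ is a tensor that depends only on $X$.
\begin{itemize}
\item For $k=0$, $2\mathcal T=W-\delta\mathbf a+\mathcal L_0(\mathbf a)$. This is controlled by \eqref{order0}.
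\item For $k=1$, $2\mathcal T=\mathcal L_1(\mathbf a,W)-\operatorname{Cov}V$.
\item For $k\ge2$, $\mathcal T$ is a sum of $O(1)$ tensors
\begin{equation}\label{tensor}
N^{-1/2}\sum_eb_e\,\hp_e^{r_0}\mathbf a_e\otimes\hp_e^{r_1}W\otimes\dots\otimes\hp_e^{r_k}W,\qquad r_1,\dots,r_k\ge1,
\end{equation}
with bounded deterministic $b_e$.
\end{itemize}

For $k\ge1$ we integrate by parts with respect to $\mathcal N_t$ in every slot except the second. This gives $\E\langle\mathcal T,\nabla^{k+1}f\rangle=\E\langle U,\nabla f\rangle$, where $U$ is the contraction of $\mathcal T$ with the $k$-th Hermite tensor of $\mathcal N_t$. Fix a coordinate $(\beta,p,q)$, and let $\mathcal T'$ be the $k$-tensor obtained by evaluating the second slot of $\mathcal T$ there. Given $X$, the coordinate $U_\beta(p,q)$ is a Gaussian polynomial of degree $k$. By hypercontractivity,
$$U_\beta(p,q)\prec\big\|(\mathbf C_t^{-1/2})^{\otimes k}\mathcal T'\big\| .$$

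For $k=1$, this is $O_\prec(n\bar t^{-1/2})$ by \eqref{order1} and \eqref{Ct}.

For $k\ge2$, use the first bound of \eqref{Ct} on the factors $\hp^{r_0}\mathbf a$ and $\hp^{r_2}W$, and the second bound on the remaining factors. For each fixed $i$ in \eqref{tensor}, apply the elementary inequality
$$\Big\|\sum_\mu c_\mu\,x_\mu\otimes y_\mu\Big\|\le\Big(\sum_\mu c_\mu^2\Big)^{1/2}\,\big\|(x_\mu)_\mu\big\|_{\rm op}\,\max_\mu\|y_\mu\| .$$
Here $c_\mu=b_{i\mu}\hp^{r_1}_{i\mu}W_\beta(p,q)$, $x_\mu=\mathbf K^{-1/2}\hp^{r_2}_{i\mu}W$, and $y_\mu$ is the tensor product of the other factors. By Lemma \ref{der} and \eqref{abound},
$$\big\|(\mathbf C_t^{-1/2})^{\otimes k}\mathcal T'\big\|\prec\frac{N^{-1/2}}{\bar t}\sum_i\sqrt N\big(v_i(p)+v_i(q)\big)\sqrt n\,\bar v_i\Big(\frac{\sqrt n}\sigma\Big)^{k-2}\prec\frac n{\bar t}.$$
A union bound over the coordinates completes the proof of \eqref{vel}.

Now let $\mathcal A\subset\mathcal H$ be closed and nonempty. Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
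$$f_t(y):=\varphi\big(\dist_\infty(y,\mathcal A)-\mathfrak r(t)\big),\qquad\mathfrak r(t):=nN^\epsilon\int_0^t(s^{-1/2}+\bar s^{-1})\,\dd s .$$
The function $\dist_\infty(\cdot,\mathcal A)$ is $1$-Lipschitz for $|\cdot|_\infty$. So \eqref{vel} gives
$$\frac\dd{\dd t}\E f_t(W_t)\ge\E\Big[|\varphi'|\,\big(\mathfrak r'(t)-|U_t|_\infty\big)\Big]-O(t^{-1/2}N^{-D})\ge-O(t^{-1/2}N^{-D}).$$
Integrating over $t$,
$$\PP(V+\sigma\mathbf g\in\mathcal A)\le\PP\big(\dist_\infty(W+\sigma\mathbf g,\mathcal A)\le\mathfrak r(1)+1\big)+O(N^{-D}).$$
We have $\mathfrak r(1)\lesssim nN^\epsilon\log N$ and $|\sigma\mathbf g|_\infty\prec nN^\epsilon$. Applying the last inequality to a neighborhood of $\mathcal A$, we conclude that, uniformly over closed sets,
$$\PP(V\in\mathcal A)\le\PP\big(\dist_\infty(W,\mathcal A)\le nN^{2\epsilon}\big)+O(N^{-D}).$$
Strassen's theorem \cite[Theorem 11.6.2]{Dud} now gives a coupling of $W$ and $V$ with the required property. Sampling $X$ given $W$, and $\mathbf B$ given $V$, extends it to a coupling of $X$ and $\mathbf B$.
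\end{proof}

\appendix
\section{Auxiliary estimates}

\subsection{Proof of Lemma \ref{dyadic}}
(a) For $x\in I$ we have $\theta_I^2\gtrsim\kappa(x)+N^{-1}$ and $|I|+\dist(E,I)\gtrsim|x-E|+N^{-1}$. Comparison with integrals proves the first two bounds. The last one follows from $\eta_\alpha^2/K_\alpha\asymp\eta_\alpha/(N\theta_\alpha)$.

(b) Given $y_I\ge0$, let $y(x)$ equal $y_I$ on $I$ and $0$ outside $\mathbb S$. Neighbors have comparable lengths, so $|I|+\dist(I,I')\gtrsim|x-x'|+N^{-1}$ for $x\in I$ and $x'\in I'$. Hence $\sum_I\mathsf k_{II'}y_I\lesssim\log N\cdot\mathcal My(x')$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The weight $\sqrt\kappa$ belongs to the class $A_2$, so $\mathcal M$ is bounded on $L^2(\sqrt\kappa\,\dd x)$ by Muckenhoupt's theorem \cite{Muc}. All intervals of a generation have comparable mass for this weight, and (b) follows.

(c) For $y\in\mathcal H$ we have $\langle y,V\rangle=\sqrt N\sum_\alpha\langle y_\alpha,\mathbf B(\varphi_\alpha)\rangle$, where $\varphi_\alpha(x):=\Im\int(x-z)^{-1}\dd\nu_\alpha(z)$. Put $\Phi:=\sum_\alpha\varphi_\alpha y_\alpha$. By \eqref{covB} and \eqref{nondeg},
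$$N^{-1}\operatorname{Var}\langle y,V\rangle=2\int\|\Phi\|^2\dd\rho+\sum_i\mathfrak k_i\Big(\int\Phi_{ii}\,\dd\rho\Big)^2\ge\tau\int\|\Phi\|^2\dd\rho .$$
For Remark \ref{Rad}, use instead $\mathfrak k_i\ge-2$ and $\sum_i\Phi_{ii}^2\le\max_i|P_\cV e_i|^2\|\Phi\|^2$.

For $I=[\gamma,\gamma']$ and $f(z)=(x-z)^{-1}$,
$$f\{I\}=\mathbf 1_I(x)+e_{\gamma'}(x)-e_\gamma(x),\qquad e_\gamma(x):=\frac1\pi\arctan\frac{h_\gamma}{x-\gamma}.$$
Accordingly, write $\Phi=\Phi_0+\sum_\gamma e_\gamma\tilde y_\gamma$. The part $\Phi_0$ consists of orthogonal Haar functions on $\mathbb S$ and, when $M<N$, of the function $(1+x^2)^{-1}$. In that case $\rho(\{0\})\ge\tau$, and the Haar functions vanish at $0$. Therefore
$$N\int\|\Phi_0\|^2\dd\rho\gtrsim\langle y,\mathbf Ky\rangle .$$
Each endpoint occurs in $O(\log N)$ functionals, and each functional involves at most three endpoints. So $\sum_\gamma\|\tilde y_\gamma\|^2\lesssim\log N\,\|y\|^2$. Moreover $|e_\gamma(x)|\lesssim h_\gamma/(h_\gamma+|x-\gamma|)$. On $\mathbb S$ apply (b) to the cells, and at the atom use $N\sum_\gamma h_\gamma^2\lesssim K_0\log N$. This gives
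$$N\int\|\Phi-\Phi_0\|^2\dd\rho\lesssim K_0\log^3N\,\|y\|^2 .$$
Since $K_0\log^3N\ll\sigma^2$, (c) follows.\qed

\subsection{Proof of Lemma \ref{two}}
We use the following criterion, in which the norms are taken over $e$. Suppose that $\mathcal X=\delta F+O_\prec(\Lambda)$ and that, for every fixed $r\ge1$,
\begin{equation}\label{crit}
\|\hp^{r-1}F\|_2\prec\phi,\qquad N^{-1/2}\|\hp^{r+1}F\|_1\prec\Lambda,\qquad\|\hp^r\mathcal X\|_\infty\prec\Lambda,\qquad\|\hp^r\mathcal X\|_2\prec\sqrt N\Lambda^2/\phi .
\end{equation}
Then $\mathcal X\prec\Lambda$.

To see this, apply \eqref{cum} with $h=\mathcal X^{k-1}\overline{\mathcal X}{}^k$. In our applications every derivative $\hp$ gains a power of $N$, so the remainder is negligible. The terms with no derivative on $h$ are $O_\prec(\Lambda)|\mathcal X|^{2k-1}$. By the Cauchy--Schwarz inequality, a term with $j\ge1$ differentiated factors is $O_\prec(\Lambda^{j+1})|\mathcal X|^{2k-1-j}$. Young's inequality gives $\E|\mathcal X|^{2k}\prec\Lambda^{2k}$.

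\emph{The averaged law.} Take $F_{i\mu}=N^{-1}G_{Be_i,\mu}$ with $B=AT$. The first block row of $G^{-1}G=1$ gives
$$\delta F=\big\langle B\big(1+(\Sigma^{-1}+m_N)\sG+N^{-1}\sG'\big)\big\rangle=\langle A\Delta\rangle+O_\prec((N\eta)^{-1}).$$
We check \eqref{crit} for $\mathcal X=\langle A\Delta\rangle$, with $\phi=\Psi$ and $\Lambda=(N\eta)^{-1}$. The bounds on $F$ follow from $F_e,\ \partial^2F_e\prec\Psi/N$ and $\partial^rF_e\prec1/N$. Every term of $\partial^r\mathcal X$ contains an entry of $N^{-1}GAG$, so $\partial^r\mathcal X\prec\Psi^2$. This gives the third bound, and the fourth for $r\ge2$. For $r=1$, use
$$\|\partial\mathcal X\|_2\lesssim N^{-1}\|G\|\|G\|_{\rm HS}\prec\Psi/\eta,\qquad\Psi^2\lesssim(N\eta)^{-1}.$$

\emph{The two-resolvent law.} For the field in the lemma, the same block identity and the formula for $\partial G$ give exactly
\begin{align*}
\delta F={}&p^\top\sG(z)A\big(1+(\Sigma^{-1}+m_N(w))\sG(w)\big)q+\langle A\sG(z)\rangle\,\sG[z,w]_{pq}\\
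&+N^{-1}p^\top\sG(z)A\big(\sG'(w)+\sG[z,w]\big)q .
\end{align*}
We have $|G(z)p||G(w)q|\prec\phi$ and $\|G\|\lesssim\eta_\wedge^{-1}$. Together with the averaged laws for $m_N$ and $\langle A\sG\rangle$, this proves the first part of \eqref{Xb}.

For the second part, note that
$$\mathcal X=p^\top G(z)\tilde AG(w)q+p^\top G(z)\tilde q,$$
with bounded deterministic $\tilde A$ and $\tilde q$. As in Step 1 of the proof of Lemma \ref{rep}, there are deterministic $s_i,s'_i\lesssim1$ with $\|s\|_2\prec\sqrt N\Psi(z)$ and $\|s'\|_2\prec\sqrt N\Psi(w)$ that bound the entries carrying $p$ and $q$, respectively.

Then $\|F\|_2\prec\phi$ and $\partial^rF_e\prec s_is'_i$. This gives the first two bounds of \eqref{crit}. Every entry of $G(z)\tilde AG(w)$ is $O_\prec(\phi)$, so $\partial^r\mathcal X\prec\phi(s_i+s'_i)$. This gives the third bound. For $r\ge2$ it also gives
$$\|\hp^r\mathcal X\|_2\prec\phi\big(\Psi(z)+\Psi(w)\big)\lesssim\Lambda\le\sqrt N\Lambda^2/\phi .$$
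Finally, $\partial\mathcal X$ is a sum of $O(1)$ rank-one matrices, each of norm $O_\prec(\phi/\eta_\wedge)$. Hence $\|\hp\mathcal X\|_2\prec N^{-1/2}\phi/\eta_\wedge=\sqrt N\Lambda^2/\phi$, and the criterion applies.\qed

\begin{thebibliography}{99}
\bibitem{BMP} Z.~D. Bai, B.~Q. Miao and G.~M. Pan. On asymptotics of eigenvectors of large sample covariance matrix. \emph{Ann. Probab.} 35 (2007).
\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou. Universality for a global property of the eigenvectors of Wigner matrices. arXiv:1211.2507.
\bibitem{BG} F. Benaych-Georges. Eigenvectors of Wigner matrices: universality of global fluctuations. arXiv:1104.1219.
\bibitem{BL} L. Benigni and P. Lopatto. Quantitative eigenvector universality for generalized Wigner matrices. arXiv:2606.06419.
\bibitem{Bon} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178 (2020).
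\bibitem{Bou} A. Bouferroum. Eigenvectors of sample covariance matrices: universality of global fluctuations. arXiv:1306.4277.
\bibitem{Cha} S. Chatterjee. A new approach to strong embeddings. \emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{Dud} R.~M. Dudley. \emph{Real Analysis and Probability}. Cambridge University Press, 2002.
\bibitem{HKR} Y. He, A. Knowles and R. Rosenthal. Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} 171 (2018).
\bibitem{KKP} A. Khorunzhy, B. Khoruzhenko and L. Pastur. Asymptotic properties of large random matrices with independent entries. \emph{J. Math. Phys.} 37 (1996).
\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).
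\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.} 25 (2015).
\bibitem{LP} Z. Lin and G. Pan. Eigenvector overlaps in large sample covariance matrices and nonlinear shrinkage estimators. arXiv:2404.18173.
\bibitem{Muc} B. Muckenhoupt. Weighted norm inequalities for the Hardy maximal function. \emph{Trans. Amer. Math. Soc.} 165 (1972).
\bibitem{S90} J.~W. Silverstein. Weak convergence of random functions defined by the eigenvectors of sample covariance matrices. \emph{Ann. Probab.} 18 (1990).
\bibitem{S20} J.~W. Silverstein. Weak convergence of a collection of random functions defined by the eigenvectors of large dimensional random matrices. arXiv:2012.12950.
\bibitem{vSW} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{XYY} H. Xi, F. Yang and J. Yin. Convergence of eigenvector empirical spectral distribution of sample covariance matrices. arXiv:1705.03954.
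\bibitem{XQB} N. Xia, Y. Qin and Z.~D. Bai. Convergence rates of eigenvector empirical spectral distribution of large dimensional sample covariance matrix. \emph{Ann. Statist.} 41 (2013).
\bibitem{Y} F. Yang. Linear spectral statistics of eigenvectors of anisotropic sample covariance matrices. arXiv:2005.00999.
\end{thebibliography}

\end{document}
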